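# Sharp adaptive similarity testing for fractional diffusions with arbitrary Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path of $dX_t=b(X_t)dt+\sigma dW^H_t$ is observed on $[0,T]$, where $b$ is a periodic vector field on $\mathbb R^d$ and $W^H$ is a fractional Brownian motion with any Hurst index $H\in(0,1)$. We construct a multiple test of the hypothesis that $b$ lies within a given tolerance of a reference drift. The test locates the violations and keeps its level for finite $T$. Without knowing the shape of the violation, it attains the minimax detection boundary including the exact constant. This constant is given by an obstacle problem in the Sobolev space of order $1-1/(2H)$. Under strong long memory the boundary is replaced by the rate $T^{H-1}$, which the same test attains.

## 1. Introduction

**Motivation.** A dynamical model is rarely believed to be exact. The useful question is whether, and where, it errs by more than a given tolerance. For the drift of
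$$dX_t=b(X_t)\,dt+\sigma\,dW_t^H,\qquad X_0=x_0, \tag{1.1}$$
observed on $[0,T]$, this is the *similarity problem*
$$H_0:\ \|b-b_0\|_\infty\le\eta\qquad\text{versus}\qquad H_1:\ \|b-b_0\|_\infty>\eta .$$

Brutsche and Rohde [3] treated it for scalar ergodic diffusions with $H=1/2$. Their multiscale test, in the tradition of [10, 14], has asymptotic level $\alpha$ and attains the exact minimax constant for Hölder exponents $\beta\le1$. For fractional noise they show that it remains valid if first $H\to1/2$ and then $T\to\infty$. This gives no guarantee for any fixed $H\ne1/2$. They leave open an optimal test in that model, and also the composite hypothesis in higher dimension.

Other work on (1.1) concerns consistency of kernel estimators [21], rates for estimators based on Skorokhod integrals [6, 18], the stationary density [1, 15], and parametric local asymptotic normality [5, 16]. None of these papers gives a minimax test or an exact nonparametric constant.

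The obstacle is nonlocality. For $H\neq1/2$, the score of a local perturbation depends on the drift along the whole past of the path. Under $H_0$ the drift may vary by $2\eta$ away from the point under inspection, while the signal tends to zero polynomially. This contamination must be removed without loss of efficiency, and without a Markov property or a formula for the invariant density.

**Main contributions.** We solve the problem for periodic drifts, every $H\in(0,1)$ and every dimension.

(i) We construct a test that has level $\alpha$ for finite $T$ and identifies regions of violation with simultaneous confidence $1-\alpha$ (Theorem 4.1).

(ii) For violations whose peak is no sharper than $L|x|^\beta$, we prove that the detection boundary is
$$c_*\Big(\frac{\log T}{T}\Big)^{\beta/(2\beta+d-2+1/H)}$$
whenever the exponent is at most $1-H$, which is always so for $H\le 1/2$. We identify $c_*$, and the test attains it without knowing $\beta$, $L$, $H$ or $\sigma$ (Theorems 5.2 and 5.3).

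(iii) In all remaining cases the separation rate is $T^{H-1}$, and the same test attains it (Theorem 5.4).

The weights of our statistic are generated by a differential equation that removes the contamination while the path is read. Predictable weights that reduce an observable bias go back to online debiasing in adaptive regression [8, 13]. Their convergence under persistent excitation is a classical theme of adaptive control [2]. What we add is an excitation inequality for (1.1) with the exact constant, and a gain, driven by the observed occupation time, that loses nothing of this constant. No mixing rate is needed.

Our parameter class is not that of [3]. We work with periodic drifts of a minimal smoothness, Lipschitz continuity being enough for $d=1$. Dissipative drifts on the whole line are not covered.

Section 2 sets up the model. Sections 3 and 4 construct the test, and Section 5 states its optimality. Section 6 outlines the proofs and Section 7 lists open problems. The proofs are in the supplement.

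## 2. Model assumptions and notation

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $\|b\|_\infty=\max_i\sup_x|b^i(x)|$, and put
$$s=1-\frac1{2H},\qquad \gamma_0=\begin{cases}d(1-H),&H\le1/2,\\ d/2+s,&H>1/2.\end{cases}$$
The exponent $s$ is familiar from regularization by noise [4]. Fix $\gamma>\gamma_0$ and $M>0$. The class $\Sigma$ consists of all $\mathbb Z^d$-periodic vector fields with $\|b^i\|_{C^\gamma}\le M$ for every $i$, with the Lipschitz convention for integer $\gamma$. It is compact under uniform convergence. Note that $\gamma_0<1$ if $d=1$.

We fix $\eta\ge0$ and $b_0$ with $\|b_0^i\|_{C^\gamma}+\eta<M$, and understand $H_0$ within $\Sigma$. For $b\in\Sigma$, equation (1.1) has a weak solution, unique in law, and the laws $\mathbb P_b$ are equivalent on $[0,T]$ (Supplement A). The path determines $H$ and $\sigma$ almost surely through quadratic variations [12], so we treat both as known.

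For $u$ on $\mathbb R^d$, and for $v=\sum_{\xi\in2\pi\mathbb Z^d}\hat v(\xi)\mathrm e_\xi$ on $\mathbb T^d$ with $\mathrm e_\xi(x)=e^{i\xi\cdot x}$, we write
$$\|u\|_s^2=(2\pi)^{-d}\int|\xi|^{2s}|\hat u(\xi)|^2d\xi,\qquad \|v\|_s^2=\sum_{\xi\ne0}|\xi|^{2s}|\hat v(\xi)|^2 .$$
Two constants will be used throughout:
$$\varsigma^2=\sigma^2\Gamma(2H+1)\sin(\pi H),\qquad \mathcal I=\Big(\frac{\sigma^2}{2}\Big)^{s}\frac{2^{2H-1}\Gamma(H)\Gamma(\frac1{2H})}{\sqrt\pi\,\Gamma(\frac32-H)} .$$
Let $\varphi_\varrho$ be the periodized uniform density on the ball of radius $\varrho$.

**Proposition 2.1.** *There are probability densities $q_b$ on $\mathbb T^d$, with $q_b(y)$ positive and continuous on $\Sigma\times\mathbb T^d$, such that*
$$\sup_{b,y}\mathbb E_b\Big|\frac1T\int_0^T\varphi_\varrho(X_t-y)dt-q_b(y)\Big|\to0$$
*whenever $\varrho\to0$ and $\varrho^{-d}\le T^{1/3}$. For $t\ge1$, the law of $X_t$ on $\mathbb T^d$ has a density bounded by a constant.*

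Define the Riemann–Liouville operator [20]
$$\mathcal A_{t_0}z(t)=\frac1{\Gamma(\frac32-H)}\frac d{dt}\int_{t_0}^t(t-r)^{1/2-H}z_r\,dr,\qquad a_t(v)=\mathcal A_0[v(X_\cdot)](t).$$
The observable process $Y=\mathcal A_0[X-x_0]$ satisfies
$$dY^i_t=a_t(b^i)\,dt+\varsigma\,(dW^i_t+p^i_t\,dt). \tag{2.1}$$
Here $W$ is a Brownian motion. The Gaussian process $p$ depends only on the noise before time zero, and $\mathbb E(p_t^i)^2=c_H/t$ with a known constant $c_H$. Thus (2.1) is a linear model whose regressors $a_t$ depend on the past.

## 3. The local statistic

Let $\mathcal K$ be the set of smooth, compactly supported probability densities on $\mathbb R^d$. For $K\in\mathcal K$, a location $y$ and a bandwidth $h$, we estimate
$$\ell(b^i),\qquad \ell(v)=\int h^{-d}K\Big(\frac{x-y}h\Big)v(x)\,dx .$$

### 3.1. Construction

Fix $\tau\in(0,H)$ so small that $R=T^{(1-2\tau)/d}$ satisfies, for some $c>0$,
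$$R^\gamma\ge T^{1-H+c}\ \text{ if }H\le\tfrac12,\qquad R^{\gamma-s}\ge T^{1/2+c}\ \text{ if }H>\tfrac12. \tag{3.1}$$
This is possible because $\gamma>\gamma_0$. Let $V$ be the space of real trigonometric polynomials with frequencies $|\xi|\le R$.

The statistic has two further parameters, an integer $n\ge2$ and a number $\bar N>0$. Put $T_0=T/n$ and
$$\mu(v)=\frac1{T_0}\int_0^{T_0}v(X_t)dt,\qquad V_0=\{v\in V:\mu(v)=0\}.$$
On $V_0$ we use the inner product $Q(\cdot,\cdot)$ associated with
$$Q(v)=T^{-\tau}\|v\|_s^2+\frac{\ell(v)^2}{\mathcal V},\qquad \mathcal V=\frac{\|K\|_{-s}^2}{\mathcal I\,h^{d-2s}} .$$
With $\varrho=h^{1/6}$ and $\bar g=(\log T)^3/T$, define a clock and a gain by
$$N_t=\int_{T_0}^t\varphi_\varrho(X_r-y)dr,\qquad g(x)=\frac1{\max(\bar N-x,\ 1/\bar g)} .$$
Let $v_t\in V_0$, $t\in[T_0,T]$, solve the linear differential equation
$$Q(v_{T_0},\cdot)=\ell,\qquad Q(\dot v_t,\cdot)=-\psi_t\,a_t,\qquad \psi_t=g(N_t)\,a_t(v_t). \tag{3.2}$$
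The weight $\psi$ is adapted. The residual $\mathcal R_t(v)=\ell(v)-\int_{T_0}^t\psi_ra_r(v)dr$ is defined for all $v\in C^\gamma$ and equals $Q(v_t,\cdot)$ on $V_0$. Our estimator and its bias bound are
$$\hat\ell^{\,i}=\int_{T_0}^T\psi_t\,dY^i_t+\mathcal R_T(1)\frac{X^i_{T_0}-x^i_0}{T_0},\qquad \mathrm{bias}=\sup_{\|v\|_{C^\gamma}\le M}\big|\mathcal R_T(v)-\mathcal R_T(1)\mu(v)\big| .$$
Both are observable. With $B=\sigma W^H$, equation (2.1) gives
$$\hat\ell^{\,i}-\ell(b^i)=\varsigma\int_{T_0}^T\psi_t(dW^i_t+p^i_tdt)+\mathcal R_T(1)\frac{B^i_{T_0}}{T_0}-\big(\mathcal R_T(b^i)-\mathcal R_T(1)\mu(b^i)\big). \tag{3.3}$$

### 3.2. Efficiency

**Proposition 3.1.** *Fix $K$, $n$ and $c_0>0$. Uniformly in $b\in\Sigma$, $y$, $h\in[T^{-1/d},T^{-c_0}]$ and $\bar N\in[c_0T,(1-2/n)Tq_b(y)]$, with probability tending to one,*
$$\int_{T_0}^T\psi_t^2dt\le(1+o(1))\frac{\mathcal V}{\bar N},\qquad T^{H-1}|\mathcal R_T(1)|+\mathrm{bias}\le C\Big(\sqrt{\mathcal V/\bar N}+T^{H-1}\Big).$$

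## 4. The multiscale test for similarity

Fix a sequence $K_2,K_3,\dots$ in $\mathcal K$ such that every $K\in\mathcal K$ is the limit in $C_c^\infty$ of a subsequence. Let $\mathcal G$ be the set of integer powers of $1+1/\log T$ in $[T^{-2},T^2]$. Let $\mathcal Y_h$ be a regular grid in $\mathbb T^d$ with $\lceil h^{-1}\log T\rceil^d$ points. We compute the local statistic for all indices
$$2\le n\le\log T,\quad K=K_n,\quad h\in\mathcal G\cap[T^{-1/d},1],\quad y\in\mathcal Y_h,\quad \bar N\in\mathcal G .$$
Let $\hat w$ be the smallest element of $\mathcal G\cup\{\infty\}$ that is at least $\int\psi^2$. Put
$$x_h=\log\frac{4d\,|\mathcal G|^3|\mathcal Y_h|\log T}{\alpha},\qquad C_n=\frac{4dn^2}\alpha,$$
$$\mathrm{wd}=\varsigma\sqrt{2\hat wx_h}+\varsigma\sqrt{\hat w\,c_HC_n\log n}+\sigma\sqrt{C_n}\,T_0^{H-1}|\mathcal R_T(1)|+\mathrm{bias}.$$
An index is *flagged* if $|\hat\ell^{\,i}-\ell(b_0^i)|>\eta+\mathrm{wd}$ for some $i$. The test $\phi_T$ rejects if some index is flagged.

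**Theorem 4.1.** *For every $T\ge8$ and $b\in\Sigma$, with probability at least $1-\alpha$,*
$$|\hat\ell^{\,i}-\ell(b^i)|\le\mathrm{wd}\quad\text{for all indices and all } i .$$
*On this event, the set $y+h\operatorname{supp}K_n$ of every flagged index contains a point where similarity is violated. In particular, $\sup_{b\in H_0}\mathbb E_b\phi_T\le\alpha$.*

## 5. Minimax optimality and sharp adaptivity

### 5.1. Measuring distances from the null

For $\beta>\gamma$ and $L>0$ put
$$\nu=2\beta+d-2s,\qquad \delta_T=(\log T/T)^{\beta/\nu},$$
$$\mathrm{ex}_b(y)=\max_{i,\pm}\ \inf_{|x-y|\le1/4}\big\{\pm(b^i-b_0^i)(x)-\eta+L|x-y|^\beta\big\},\qquad \Delta(b)=\sup_y\mathrm{ex}_b(y)\,q_b(y)^{\beta/\nu}.$$
Thus $\mathrm{ex}_b(y)\ge\delta$ means that the violation dominates the peak $\delta-L|x-y|^\beta$ near $y$. Nothing beyond $b\in\Sigma$ is required elsewhere.

For $\beta\le2$, let $\mathcal H(\beta,L)$ be the Hölder class, defined by the seminorm of each coordinate, and suppose $b-b_0\in\mathcal H(\beta,L)$.

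- If $\beta\le1$, then $\mathrm{ex}_b(y)=\max_i|b^i-b_0^i|(y)-\eta$. So $\Delta$ is a weighted supremum distance, as in [3].
- If $1<\beta\le2$, Taylor's formula at a maximum point gives $\sup_y\mathrm{ex}_b(y)=\|b-b_0\|_\infty-\eta$.

Let $f(x)=1-|x|^\beta$. Let $\mathcal S_0$ be the set of real Schwartz functions whose Fourier transform has compact support not containing $0$. Define
$$D_\beta=\inf\{\|u\|_s:\ u\in\mathcal S_0,\ u\ge f\},\qquad c_*=\left(\frac{2d\,\varsigma^2L^{(d-2s)/\beta}}{\nu\,\mathcal I\,D_\beta^2}\right)^{\beta/\nu}.$$
For $H>1/2$, $D_\beta^2$ is the energy in the obstacle problem for the fractional Laplacian [22]. It takes the place of the optimal recovery problem of [9]. For $H=1/2$ we have $D_\beta=\|f_+\|_{L^2}$, and for $d=1$, $\beta\le 1$ we recover the constant of [3].

**Lemma 5.1.** *We have $0<D_\beta<\infty$ and $D_\beta=\sup_{K\in\mathcal K}\int Kf\,/\,\|K\|_{-s}$.*

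### 5.2. Optimal power properties

All infima below are taken within $\Sigma$.

**Theorem 5.2 (Lower bound).** *Let $b_0\in C^\beta$ and $\epsilon\in(0,1)$. Every family of tests $\tilde\phi_T$ of level $\alpha$ on $H_0$ satisfies*
$$\limsup_{T\to\infty}\ \inf_{\Delta(b)\ge(1-\epsilon)c_*\delta_T}\mathbb E_b\tilde\phi_T\le\alpha .$$

**Theorem 5.3 (Sharp adaptivity).** *For all $\beta>\gamma$ with $\beta/\nu\le1-H$, all $L>0$ and all $\epsilon>0$,*
$$\lim_{T\to\infty}\ \inf_{\Delta(b)\ge(1+\epsilon)c_*\delta_T}\mathbb E_b\phi_T=1 .$$

**Theorem 5.4 (Long memory).** *Let $\beta/\nu>1-H$. If $\lambda_T\to\infty$, the power of $\phi_T$ tends to one uniformly on $\{\Delta(b)\ge\lambda_TT^{H-1}\}$. If $\lambda_T\to0$, every test of level $\alpha$ has minimal power at most $\alpha+o(1)$ on this set.*

For example, for scalar Lipschitz drifts and quadratic peaks, the boundary is $c_*(\log T/T)^{2H/(3H+1)}$ if $H\le1/\sqrt3$. Otherwise it is of order $T^{H-1}$.

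**Corollary 5.5 (Hölder alternatives).** *Let $\gamma<\beta\le2$ and $b_0\in C^\beta$, and restrict the alternative to $b-b_0\in\mathcal H(\beta,L)$.*

(a) *The minimax separation rate for $\|b-b_0\|_\infty-\eta$ is $\max(\delta_T,T^{H-1})$, and $\phi_T$ attains it.*

(b) *If $H\ge1/2$, $\beta\le1$ and $\beta/\nu\le1-H$, then $c_*$ remains the exact constant.*

## 6. Route of the proofs

Over short time spans, the increments of $X$ are almost those of a fractional Brownian motion independent of the position. Lemma B.1 states this with a *multiplicative* error. It can therefore be applied to $a_t(v)^2$ for arbitrary, highly oscillating $v$.

The spectral measure of $t\mapsto\mathrm e_\xi(B_t)$ is a symmetric $2H$-stable law, and $\mathcal A_0$ weights the time frequency $\lambda$ by $|\lambda|^{2H-1}$. The resulting moment is $\mathcal I|\xi|^{2s}$. So the Fisher information of a perturbation $v$ localized at $y$ is about $T\varsigma^{-2}\mathcal Iq_b(y)\|v\|_s^2$.

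For the upper bound we need this only as an inequality (Proposition C.1). It forces $Q(v_t)$ to decrease at least like $(1-N_t/\bar N)^2$, which gives the efficient variance. The remaining observation time removes the bias. For the lower bound we prove the converse inequality and mix over locations. Lemma 5.1 shows that the two constants agree.

## 7. Outlook

For $H\ne1/2$, the level of the drift at one point is tied to its values wherever the path has been. An extension to dissipative drifts on $\mathbb R^d$ therefore requires control of rarely visited regions.

The condition $\gamma>\gamma_0$ is probably not necessary. For $d\ge4$ it confines our results to peaks with $\beta>2$. We have not determined the exact constant for Hölder alternatives outside Corollary 5.5(b), nor the exact power function in Theorem 5.4. Unlike [3], we do not prove continuity of the statistic in the path.

---

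# Supplement

## A. Notation and preliminaries

Constants may depend on $H,\sigma,d,\gamma,M$ and on fixed auxiliary objects. They never depend on $b\in\Sigma$, the starting point, time or location. We use the following conventions.

- A quantity is *negligible* if it is $O(T^{-p})$ for every $p$. For random errors this refers to the $L^1$ norm.
- An event holds *w.o.p.* if its complement has negligible probability.
- $Z\preceq A$ means $\|Z\|_{L^p}\le C_{p,\epsilon}T^\epsilon A$ for all $p$ and $\epsilon>0$.
- $G$ denotes a positive random variable with all moments bounded, and $[\cdot]_\vartheta$ is the Hölder seminorm.

We use the representation of [17], with a two-sided $(\mathcal F_t)$-Brownian motion $W$. For $t\ge t_0$,
$$B_t-B_{t_0}=\frac\varsigma{\Gamma(H+\frac12)}\int_{t_0}^t(t-r)^{H-1/2}dW_r+P^{t_0}_t. \tag{A.1}$$
The prediction $P^{t_0}$ is Gaussian, $\mathcal F_{t_0}$-measurable and smooth on $(t_0,\infty)$. Its $j$-th derivative has $L^2$ norm $C_j(t-t_0)^{H-j}$.

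For $H=1/2$, $\mathcal A_{t_0}$ is the identity. For $H<1/2$, it is convolution with $r^{-1/2-H}/\Gamma(\frac12-H)$. For $H>1/2$,
$$\Gamma(\tfrac32-H)\,\mathcal A_{t_0}z(t)=(t-t_0)^{1/2-H}z_t+(H-\tfrac12)\int_{t_0}^t\frac{z_t-z_r}{(t-r)^{1/2+H}}dr .$$
The operator maps the stochastic integral in (A.1) to $\varsigma(W-W_{t_0})$. This gives (2.1) with $\varsigma p=\mathcal A_0\dot P^0$. The variance of $p_t$ is finite by the bounds on $P^0$, and equals $c_H/t$ by scaling.

Likewise, adding a drift $z$ to $X$ from time $t_0$ on amounts to adding the drift $\varsigma^{-1}\mathcal A_{t_0}z$ to $W$, as in [19]. We call $\int|\mathcal A_{t_0}z|^2$ the *energy* of $z$. On an interval of bounded length $\theta$, the formulas above bound it by
$$C\theta^{2-2H}\big(\|z\|_\infty+\theta^\kappa[z]_\kappa\big)^2,\qquad \kappa>H-\tfrac12, \tag{A.2}$$
where the seminorm may be omitted if $H\le1/2$.

Fix $\vartheta\in(\max(s,0),\min(\gamma,1))$. The Hölder norms of $X$ of order less than $H$ have Gaussian tails. Since $\vartheta H>H-1/2$ and $\vartheta<1$, the energy of $F(X)$ has all exponential moments for $F\in C^\vartheta$. Girsanov's theorem thus gives existence, uniqueness in law and equivalence.

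Let $\mathcal E$ be the density that changes $b$ into $b+F$ on $[t_0,t_0+\theta]$, with $F$ bounded in $C^\vartheta$. By (A.2) and the Burkholder–Davis–Gundy inequality,
$$\|\mathcal E^{\pm1}-1\|_{L^p}\le C_p\,\theta^{1-H}\big(\|F\|_\infty+\theta^{H\vartheta}[F]_\vartheta\big). \tag{A.3}$$
For $H\le1/2$ this also holds conditionally on $\mathcal F_{t_0}$.

Without drift, $X_t$ is conditionally Gaussian with variance of order $(t-t_0)^{2H}$. Hence (A.3) with $F=-b$ and Hölder's inequality give, for $p>1$ and all Borel sets $A\subset\mathbb T^d$,
$$\mathbb P(X_t\in A\mid\mathcal F_{t_0})\ \begin{cases}\le G\,(t-t_0)^{-Hd}|A|^{1/p},&0<t-t_0\le1,\\ \ge|A|^2/G,&\frac12\le t-t_0\le1.\end{cases} \tag{A.4}$$
Here $G$ does not depend on $A$, and it is constant if $H\le1/2$.

## B. The local structure of the process

### B.1. Decoupling

For laws depending on $\zeta\to0$, write $\mathbf P\approx\mathbf P'$ if, for some $c>0$ and every $p$,
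$$\mathbf P(A)\le(1+\zeta^c)\mathbf P'(A)+O(\zeta^p)\quad\text{uniformly in }A,$$
and vice versa. This relation is transitive and is preserved by measurable maps. By Markov's inequality it holds if $\|d\mathbf P'/d\mathbf P-1\|_{L^p}\le C_p\zeta^c$ for all $p$. In particular it holds for an independent shift of a Gaussian law whose Cameron–Martin norm is at most $\zeta^c$, outside an event of probability $O(\zeta^p)$ for every $p$.

**Lemma B.1.** *Let $t_0\ge0$, $t\ge t_0+\zeta^{1/3}$ and $X^{[t]}=(X_{t+r}-X_t)_{|r|\le\zeta}$. Let $\tilde B$ be a two-sided copy of $B$ and $U$ a random vector with $|U|\le\zeta$, independent of each other and of everything else. Then, jointly with $\mathcal F_{t_0}$,*
$$(X_t,X^{[t]})\approx\big(X_t+U,\ (\tilde B_r)_{|r|\le\zeta}\big).$$

*Proof.* We may assume $t_0=t-\zeta^{1/3}$. By (A.3) we may remove the drift after $t_0$ on both sides. Put $t_1=t-\zeta^{2/3}$.

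Choose a smooth $\chi$ with $\chi(t_0)=0$ that equals one from time $t_0+\zeta^{1/3}/2$ on. By (A.2), $\chi'$ can be taken to have energy $O(\zeta^{-2H/3})$ on $[t_0,t+\zeta]$. Projecting $W$ on $\mathcal A_{t_0}\chi'$ gives $X=X^\perp+Z\chi$ on this interval. Here $Z$ is isotropic Gaussian, has standard deviation at least $c\zeta^{H/3}$, and is independent of $X^\perp$ and $\mathcal F_{t_0}$.

The increments of $X$ after $t_1$ are functions of $X^\perp$. Moreover $|X_t-X_{t_1}|+|U|\le\zeta^{H/2}$, outside an event of probability $O(\zeta^p)$. Shifting $Z$ therefore gives
$$(X_t,X^{[t]})\approx(X_{t_1},X^{[t]}),\qquad X_t+U\approx X_{t_1}.$$

Now apply (A.1) at $t_1$, and replace $P^{t_1}$ by an independent copy $\tilde P$. The increments on $[t-\zeta,t+\zeta]$ then have the law of those of $\tilde B$ and are independent of $\mathcal F_{t_1}$. The replacement amounts to adding the drift $(\tilde P-P^{t_1})'$ on that interval. By (A.2) its energy is at most $G\zeta^{2-2H}\zeta^{-(2/3)(2-2H)}$. Hence $(X_{t_1},X^{[t]})\approx(X_{t_1},\tilde B)$, which completes the chain. ∎

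We use the lemma as follows. Let $0\le F\le1$ be a function that may depend on $\mathcal F_{t_0}$. Then $\mathbb E[F(X_t,X^{[t]})\mid\mathcal F_{t_0}]$ and $\mathbb E[F(X_t+U,\tilde B)\mid\mathcal F_{t_0}]$ agree up to a factor $1\pm\zeta^c$ and an error of $L^1$ norm $O(\zeta^p)$. To see this, multiply $F$ by the indicator of the event on which the inequality in question fails.

### B.2. Oscillating functions

The next proof uses a short-time comparison in the manner of [7].

**Lemma B.2.** *Let $b$ be bounded in $C^{\gamma'}$, where $\gamma'\ge\gamma$, and put $m=\gamma'+1/H-1$. Let $\epsilon\in(0,1)$, $\Lambda\ge1$ and $\theta=\Lambda^{-(1-\epsilon)/H}$. Suppose $\hat v$ vanishes for $|\xi|<\Lambda$ and $\sum|\hat v(\xi)|\le1$. Then, for $0\le t_0\le t-\theta$, $p>1$ and every $j$,*
$$\big|\mathbb E[v(X_t)\mid\mathcal F_{t_0}]\big|\le G\Lambda^{-(1-\epsilon)m}\,\mathbb E\big[|v(X_t)|^p\mid\mathcal F_{t_0}\big]^{1/p}+C_j\Lambda^{-j},$$
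*where $G$ is constant if $H\le1/2$.*

*Proof.* We may assume that $\Lambda$ is large. Mollify $b$ at scale $\varrho=\theta^H$ with a kernel of high order. The result $\tilde b$ satisfies
$$\|b-\tilde b\|_\infty+\varrho^\vartheta[b-\tilde b]_\vartheta\le C\varrho^{\gamma'},\qquad \|\nabla^k\tilde b\|_\infty\le C_k\varrho^{-k}.$$
Change $b$ into $\tilde b$ on $[t-\theta,t]$. By (A.3) the density differs from one by $O(\varrho^m)$ in every $L^p$. Hölder's inequality gives the first term.

For the equation with drift $\tilde b$, rescale time by $\theta$ and space by $\varrho$. All derivatives of the rescaled drift are $O(\theta^{1-H})$. Condition on $\mathcal F_{t-\theta}$ and on the bridge of $W$ over $[t-\theta,t]$. Then $X_t=\varrho\Psi(Z)$ with $Z$ standard Gaussian.

By the variational equations, $\nabla\Psi$ differs from a fixed positive multiple of the identity by $O(\theta^{1-H})$, and all higher derivatives of $\Psi$ are bounded. Repeated integration by parts gives $|\mathbb Ee^{i\varrho\xi\cdot\Psi(Z)}|\le C_k(\varrho|\xi|)^{-k}$ for all $k$. Since $\varrho|\xi|\ge\Lambda^\epsilon$, this gives the second term. ∎

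Consequently, for $0<|\xi|\le T$, $m=\gamma+1/H-1$ and deterministic $k$,
$$\int_0^T k_r\,\mathrm e_\xi(X_r)dr\preceq|\xi|^{-1/(2H)}\|k\|_{L^2}+|\xi|^{-m}\|k\|_{L^1}. \tag{B.1}$$
Indeed, Lemma B.2 bounds the contribution of $\mathbb E[\mathrm e_\xi(X_r)\mid\mathcal F_{r-\theta}]$. The centred terms are bounded martingale differences along each progression $r+\theta\mathbb N$. The inequalities of Burkholder and Cauchy–Schwarz bound their contribution by $C\theta^{1/2}\|k\|_{L^2}$, which also covers $r<\theta$.

### B.3. Proof of Proposition 2.1

*Step 1: averages of continuous functions.* Fix $b$ and a continuous $F$ on $\mathbb T^d$, and put $A_T=T^{-1}\int_0^TF(X_t)dt$. In this step we admit all solutions with an $\mathcal F_0$-measurable initial value. As in [11], we carry the past $W^-$ of the noise along with the position.

By Girsanov's formula, $\mathbb E[A_S\mid\mathcal F_0]=\Psi_S(X_0,W^-)$, where $\Psi_S$ is continuous in its first argument. Put
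$$\bar\Psi_S=\sup_x\Psi_S(x,\cdot),\qquad \bar A=\inf_S\mathbb E\bar\Psi_S .$$
Cut $[0,T]$ into blocks of length $S$. The law of large numbers for martingale differences and the ergodic theorem for the shifts of $W$ show that $\mathbb E(A_T-\mathbb E\bar\Psi_S)_+\to0$. Hence $\mathbb E(A_T-\bar A)_+\to0$, uniformly over all solutions.

For each $T$, choose a starting point $X_0^*$, as a function of $W^-$, that attains $\bar\Psi_T$ up to $1/T$. The corresponding solution $X^*$ has $\mathbb EA_T\ge\bar A-1/T$. So along these solutions $\mathbb E|A_T-\bar A|\to0$.

Let $X$ be any solution, and take a representative of $X_0^*$ at bounded distance from $X_0$. Put $X'=X+(X_0^*-X_0)\chi$, where $\chi$ is smooth, $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Then $X'$ starts at $X_0^*$ and solves the equation with the extra drift
$$z=(X_0^*-X_0)\chi'+b(X)-b(X'),$$
which is supported in $[0,1]$. Its energy on $[0,\infty)$ has bounded expectation, by (A.2) and because $|\mathcal A_0z(t)|\le Ct^{-1/2-H}$ for $t\ge2$.

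The law of $X'$ therefore has bounded relative entropy with respect to that of $X^*$. So events of vanishing probability for $X^*$ have vanishing probability for $X'$. As $X'=X$ after time one, $\mathbb E|A_T-\bar A|\to0$ uniformly over all solutions. We write $\bar A=\mu_b(F)$, which defines a probability measure $\mu_b$.

If $b_j\to b$ in $\Sigma$, then also $b_j\to b$ in $C^\vartheta$. By (A.3), the laws on blocks of fixed length $S$ become close in total variation. Cutting into blocks again gives $\mathbb E_{b_j}|A_{T_j}-\mu_b(F)|\to0$ for all $T_j\to\infty$. By compactness, the convergence is uniform on $\Sigma$, and $\mu_b(F)$ is continuous in $b$.

*Step 2: small balls.* For $t\ge1$ put $\pi_t^\varrho=\mathbb E[\varphi_\varrho(X_t-y)\mid\mathcal F_{t-1}]$. Let $\varrho\le\varrho'\le2\varrho$. Lemma B.1 compares both $\pi_t^\varrho$ and $\pi_t^{\varrho'}$ with $\mathbb E[\varphi_\varrho*\varphi_{\varrho'}(X_t-y)\mid\mathcal F_{t-1}]$. Thus
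$$\mathbb E|\pi_t^\varrho-\pi_t^{\varrho'}|\le C\varrho^c\,\mathbb E\pi_t^{\varrho'}+C\varrho^{d+1}.$$
By (A.4), $\mathbb E\pi_t^{\varrho_0}\ge c\varrho_0^d$. Iterating over dyadic scales from a small fixed $\varrho_0$ gives
$$c\le\mathbb E\pi_t^\varrho\le C,\qquad \mathbb E|\pi_t^\varrho-\pi_t^{\varrho'}|\le C(\varrho')^c\qquad(\varrho\le\varrho'\le\varrho_0).$$

Hence $X_t$ and $\mu_b$ have uniformly bounded densities. By approximation in $L^1$, Step 1 extends to $F=\varphi_{\varrho'}(\cdot-y)$, uniformly in $y$. The continuous functions $(b,y)\mapsto\varphi_{\varrho'}*\mu_b(y)$ converge uniformly, as $\varrho'\to0$, to a limit $q_b(y)\ge c$.

Finally, the variables $\varphi_\varrho(X_t-y)-\pi_t^\varrho$ are orthogonal at lags larger than one. Their time average is therefore $O(\varrho^{-d}T^{-1/2})$ in $L^2$. So $\varrho$ may be replaced by a fixed $\varrho'$ at a cost of $C(\varrho')^c+o(1)$. ∎

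## C. Proof of Proposition 3.1

### C.1. Filters in time

Let $\omega_0$ be smooth, even and nonincreasing on $[0,\infty)$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. For $1\le\Lambda_1\le\Lambda_2/4\le T^C$ put
$$\omega(\lambda)=\omega_0(\lambda/\Lambda_2)-\omega_0(\lambda/\Lambda_1),\qquad \hat\kappa(\lambda)=(i\lambda)^{H-1/2}\omega(\lambda).$$
For $z$ with compact support in $[0,\infty)$, the Fourier transform of $\mathcal A_0z$ is $(i\lambda)^{H-1/2}\hat z$. Hence $\check\omega*\mathcal A_0z=\kappa*z$. Outside $|r|\le T^\epsilon/\Lambda_1$, both $\kappa$ and $\check\omega$ are negligible in $L^1$ and $L^2$.

Define the random operator $\mathsf Mv(x)=\int\kappa(r)v(x+\tilde B_{-r})dr$, and write $\tilde{\mathbb E}$ for expectation over $\tilde B$. Let $S$ have characteristic function $e^{-|t|^{2H}}$, and put $S_\xi=(\sigma^2|\xi|^2/2)^{1/(2H)}S$. Since $\mathbb Ee^{i\xi\cdot B_t}=\mathbb Ee^{itS_\xi}$, Parseval's identity gives
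$$\tilde{\mathbb E}\int_{\mathbb T^d}\mathsf Mv\,\mathsf Mv'=\sum_{\xi\neq0}\mathsf n(\xi)\hat v(\xi)\overline{\hat v'(\xi)},\qquad \mathsf n(\xi)=\mathbb E\big[|S_\xi|^{2H-1}\omega(S_\xi)^2\big]. \tag{C.1}$$

The density of $S$ is comparable to $(1+|x|)^{-1-2H}$, and the moment formula for stable laws gives $(\sigma^2/2)^s\mathbb E|S|^{2H-1}=\mathcal I$ [23]. Therefore $\mathsf n(\xi)\le\mathcal I|\xi|^{2s}$ for all $\xi\ne0$, and
$$\mathsf n(\xi)\ge\begin{cases}c\,\Lambda_1^{-1}|\xi|^{2s},&1\le|\xi|^{1/H}\le\Lambda_2/4,\\ (1-T^{-c})\,\mathcal I|\xi|^{2s},&T^{c'}\Lambda_1\le|\xi|^{1/H}\le T^{-c'}\Lambda_2.\end{cases} \tag{C.2}$$
For the first line, restrict to $|S_\xi|\in[A,2A]$ with $A=2\max(\Lambda_1,|\xi|^{1/H})$.

### C.2. The size of the regressors

For a linear functional $\lambda$ put $\|\lambda\|_*^2=\sum_{0<|\xi|\le R}|\xi|^{-2s}|\lambda(\mathrm e_\xi)|^2$. Every $v\in V_0$ equals $\sum_{\xi\ne0}\hat v(\xi)(\mathrm e_\xi-\mu(\mathrm e_\xi))$. Hence
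$$|\lambda(v)|\le\big(\|\lambda\|_*+|\lambda(1)|\,\|\mu\|_*\big)\|v\|_s .$$
We have $2s+2m=2\gamma+1/H>d$ and $R^d\le T$. So (B.1) yields
$$\|\mu\|_*^2\preceq T^{-1}\sum_{0<|\xi|\le R}|\xi|^{-2}+\sum_{\xi\ne0}|\xi|^{-2\gamma-1/H}\le C. \tag{C.3}$$

Let $t\in[T_0,T]$. For $H\ge1/2$, the formula for $\mathcal A_0$ with $\vartheta\downarrow s$ gives $a_t(\mathrm e_\xi)\preceq|\xi|^s$. For $H<1/2$, bound the lags below $|\xi|^{-1/H}$ trivially and apply (B.1) to the others. This gives $a_t(\mathrm e_\xi)\preceq|\xi|^s+T^{1/2-H}|\xi|^{-m}$.

Also $a_t(1)^2\le C(1+T^{1-2H})$. Since $\tau<H$, the norm of $a_t$ on $(V_0,Q)$ satisfies
$$\|a_t\|_{Q^*}^2\preceq T^\tau(R^d+T^{1-2H})\le2T^{1-\tau}. \tag{C.4}$$

### C.3. The excitation inequality

**Proposition C.1.** *In the setting of Proposition 3.1, let $T_0\le k\le T-1$, and let $v\in V_0$ be $\mathcal F_k$-measurable with $Q(v)=1$. Put $I=\int_k^{k+1}a_t(v)^2dt$. Then*
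$$\mathbb E[I\mid\mathcal F_k]\ge(1-o(1))\,\mathbb E[N_{k+1}-N_k\mid\mathcal F_k]-e_k,$$
*where $e_k\ge0$ and $\mathbb Ee_k\le T^{-c}$. Both $o(1)$ and $c$ are uniform in $k$ and $v$.*

*Proof.* Since $Q(v)=1$, the function $v$ and its gradient are bounded by a power of $T$. Let $\zeta=T^{-\epsilon}$, with $\epsilon>0$ small, and put
$$\mathsf J=[k+\zeta^{1/3},k+1-\zeta^{1/3}],\qquad \pi=\int_{\mathsf J}\mathbb E[\varphi_\varrho(X_t-y)\mid\mathcal F_k]dt .$$
By Proposition 2.1, the difference $\mathbb E[N_{k+1}-N_k\mid\mathcal F_k]-\pi$ has expectation $O(\zeta^{1/3})$ and can be included in $e_k$. By (A.4), $\pi\le\zeta^{-d}$ w.o.p. Exceptional events of negligible probability are also absorbed by $e_k$.

Take a filter with $\Lambda_1\ge\zeta^{-2}$ and $\Lambda_2=T^{2/H}$, and let $z=v(X)\mathbf 1_{[0,k+1]}$. Convolution with $\check\omega$ is a contraction in $L^2$, and $\check\omega$ has negligible tails. Hence $I\ge\int_{\mathsf J}(\kappa*z)^2$ up to a negligible error.

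Truncate $\kappa$ to $[-\zeta,\zeta]$, and apply Lemma B.1 with $U$ uniform on a ball of radius $\varrho'\le\zeta$. Up to a negligible error,
$$\mathbb E[I\mid\mathcal F_k]\ge(1-o(1))\int_{\mathsf J}\int_{\mathbb T^d}\mathbb E[\varphi_{\varrho'}(X_t-x)\mid\mathcal F_k]\ \tilde{\mathbb E}(\mathsf Mv(x))^2\,dx\,dt. \tag{C.5}$$
We use (C.5) twice.

*A crude bound.* Take $\Lambda_1=\zeta^{-2}$ and $\varrho'=\zeta$. By (A.4), (C.1) and (C.2), the right side of (C.5) is w.o.p. at least
$$\zeta^{d+3}\|v\|_s^2. \tag{C.6}$$

*A sharp bound.* Take $\Lambda_1=h^{-1/(3H)}$ and $\varrho'=\varrho+h^{1/5}$. On the ball $\mathsf U=\{|x-y|\le h^{1/5}\}$ we have $\varphi_{\varrho'}(X_t-x)\ge(1-o(1))\varphi_\varrho(X_t-y)$. So the right side of (C.5) is at least $(1-o(1))\,\pi\int_{\mathsf U}\tilde{\mathbb E}(\mathsf Mv)^2$.

Identify $\ell$ with its periodized kernel. A Riemann sum shows that $\|\ell\|_{-s}^2=(1+o(1))\mathcal I\mathcal V$, which is of order $h^{-(d-2s)}$. Define a function $\Phi$ by
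$$\hat\Phi(\xi)=\big(1-\omega_0(h^{1/2}|\xi|)\big)\frac{\hat\ell(\xi)}{\mathcal I|\xi|^{2s}} .$$
It has three properties.

1. It is negligible for $|x-y|>h^{1/3}$. On the effective support of $\kappa$, $|\tilde B|\le h^{1/4}$ w.o.p. So $\mathsf M\Phi$ is negligible in mean square outside $\mathsf U$.
2. By (C.1), $\tilde{\mathbb E}\int(\mathsf M\Phi)^2\le(1+o(1))\mathcal V$.
3. W.o.p., $\tilde{\mathbb E}\int\mathsf Mv\,\mathsf M\Phi=\ell(v)+O(T^{-c}\mathcal V^{1/2}\|v\|_s)$, with $c$ independent of $\epsilon$.

For the third property, use (C.2) when $|\xi|>2h^{-1/2}$. The lower nonzero frequencies contribute $O(h^{-(d-2s)/4}\|v\|_s)$. Finally, $|\hat v(0)|\le\|\mu\|_*\|v\|_s$ is covered by (C.3).

The Cauchy–Schwarz inequality on $\mathsf U$ now bounds the right side of (C.5) from below by
$$(1-o(1))\,\pi\,\frac{\ell(v)^2}{\mathcal V}-\pi\,T^{-c_1}\|v\|_s^2, \tag{C.7}$$
up to a negligible error, where $c_1>0$ is independent of $\epsilon$.

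Average (C.6) and (C.7) with weights $\zeta$ and $1-\zeta$. For small $\epsilon$ we have $\zeta^{d+4}\ge\zeta^{-d}(T^{-c_1}+T^{-\tau})$. The average is then at least $(1-o(1))\pi Q(v)$. ∎

### C.4. Conclusion

Write $Q_t=Q(v_t)$. Then $Q_{T_0}\le\mathcal V$, and by (3.2),
$$\dot Q_t=-2g(N_t)a_t(v_t)^2,\qquad \psi_t^2=-\tfrac12g(N_t)\dot Q_t. \tag{C.8}$$
If $v_{T_0}=0$, then $\psi=0$, $Q_T=0$ and we may pass directly to the bias. Otherwise $v_t$ never vanishes.

*Decay on one block.* Consider the blocks $[k,k+1]\subset[T_0,T]$ with $k\in T_0+\mathbb N_0$, and put $\mathsf B=T^{1-\tau/2}$. By (C.4), w.o.p. $\int_k^{k+1}\|a_t\|_{Q^*}^2dt\le\mathsf B$ for all $k$. By (3.2) and Cauchy–Schwarz, for $t$ in the block,
$$Q(v_t-v_k)^{1/2}\le\bar g\,\mathsf B^{1/2}\|a_\cdot(v_\cdot)\|_{L^2(k,k+1)} .$$
Hence $\|a_\cdot(v_k)\|_{L^2}\le(1+\bar g\mathsf B)\|a_\cdot(v_\cdot)\|_{L^2}$, and $\bar g\mathsf B\to0$. With $I_k=Q_k^{-1}\int_k^{k+1}a_t(v_k)^2dt$, equation (C.8) gives
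$$Q_{k+1}\le Q_k\exp\big(-(2-o(1))g(N_k)I_k\big).$$

*Summing over blocks.* The variables $\Xi_k=g(N_k)(I_k\wedge\mathsf B)$ lie in $[0,\bar g\mathsf B]$. For $\lambda=(\bar g\mathsf B)^{-1/2}$,
$$\mathbb E[e^{-\lambda\Xi_k}\mid\mathcal F_k]\le\exp\big(-(\lambda-1)\mathbb E[\Xi_k\mid\mathcal F_k]\big).$$
Apply the maximal inequality to the resulting supermartingale. With probability tending to one, all partial sums satisfy
$$\sum\Xi_k\ge(1-1/\lambda)\sum\mathbb E[\Xi_k\mid\mathcal F_k]-\lambda^{-1/2}.$$
By (C.4), the truncation at $\mathsf B$ changes the conditional means only negligibly. So Proposition C.1 applies, and its errors satisfy $\bar g\sum e_k\to0$ in probability.

We have $N_{k+1}-N_k\le C\varrho^{-d}\le CT^{1/6}$. By Doob's inequality, replacing these increments by their conditional means changes the partial sums of $g(N_k)(N_{k+1}-N_k)$ by $o(1)$ in probability. Since $g$ is monotone, these sums differ from $\int g(N)dN$ by $O(\bar gT^{1/6})$. Thus, with probability tending to one,
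$$Q_t\le(1+o(1))\,\mathcal V\exp\Big(-(2-o(1))\int_0^{N_t}g\Big)\qquad\text{for all }t\in[T_0,T]. \tag{C.9}$$

*The variance.* For $x\le\bar N-1/\bar g$ we have $\exp(-\int_0^xg)=1-x/\bar N$, and beyond this point $g$ is constant. Integration by parts in (C.8) yields
$$\int\psi^2\le\frac{Q_{T_0}}{2\bar N}+\frac12\int Q_t\,dg(N_t)\le(1+o(1))\frac{\mathcal V}{2\bar N}\Big(1+\int_0^1(1-x)^{-o(1)}dx\Big).$$
This is the first claim.

*The bias.* Proposition 2.1 gives $N_T\ge\bar N+cT$ with probability tending to one. Then (C.9) gives $Q_T\le 2\mathcal Ve^{-c(\log T)^3}$. Moreover,
$$|\mathcal R_T(1)|\le1+\|\psi\|_{L^2}\|a(1)\|_{L^2}\le1+CT^{1-H}\|\psi\|_{L^2}.$$

If $\|v\|_{C^\gamma}\le M$, a smooth Fourier cutoff gives $v=v'+v''$ with $v'\in V$, $\|v''\|_\infty\le CR^{-\gamma}$ and $[v'']_\vartheta\le CR^{\vartheta-\gamma}$. The contribution of $v'$ to the bias is $Q(v_T,v'-\mu(v'))$, which is negligible. That of $v''$ is at most
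$$CR^{-\gamma}(1+|\mathcal R_T(1)|)+\|\psi\|_{L^2}\|a(v'')\|_{L^2(T_0,T)} .$$
The last norm is at most $CT^{1-H}R^{-\gamma}$ if $H\le1/2$. If $H>1/2$ it is at most $GT^{1/2}R^{\vartheta-\gamma}$, with $G$ independent of $v$. By (3.1), with $\vartheta$ close to $s$ in the second case, both bounds tend to zero, and $R^{-\gamma}\le T^{H-1}$. The second claim follows. ∎

## D. Proofs of validity and of the upper bounds

**Proof of Theorem 4.1.** For each index, each $i$ and each $w\in\mathcal G$, the exponential martingale inequality gives
$$\mathbb P\Big(\Big|\int\psi\,dW^i\Big|>\sqrt{2wx_h},\ \int\psi^2\le w\Big)\le2e^{-x_h}.$$
These probabilities sum to at most $\alpha/2$. By Markov's inequality, each of the events
$$\int_{T_0}^T(p^i_t)^2dt>c_HC_n\log n,\qquad |B^i_{T_0}|>\sigma T_0^H\sqrt{C_n}$$
has probability at most $1/C_n$. Their sum over $i$ and $n$ is at most $\alpha/2$.

Outside all these events, (3.3) and Cauchy–Schwarz give $|\hat\ell^{\,i}-\ell(b^i)|\le\mathrm{wd}$. A flagged index then has $|\ell(b^i-b_0^i)|>\eta$ for some $i$. Since $\ell$ is a probability measure, its support contains a violation. ∎

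**Proof of Theorem 5.3.** By Lemma 5.1 we can fix $n$ such that $K=K_n$ satisfies $\int Kf>0$ and
$$\Theta:=(1+\epsilon)^{\nu/\beta}\Big(1-\frac2n\Big)\Big(\frac{\int Kf}{D_\beta\|K\|_{-s}}\Big)^2>1 .$$
Let $\Delta(b)\ge(1+\epsilon)c_*\delta_T$. There are $y_0$, $i$ and a sign, say $+$, such that near $y_0$
$$b^i-b_0^i-\eta\ge\delta-L|x-y_0|^\beta,\qquad \delta=(1+\epsilon)c_*\delta_T\,q_b(y_0)^{-\beta/\nu}.$$
Choose grid values with $Lh^\beta\sim\delta$ and $|y-y_0|=o(h)$, and let $\bar N$ be the largest grid value below $(1-2/n)Tq_b(y)$. This is possible since $\nu>d$. Then
$$\ell(b^i-b_0^i)-\eta\ge(1-o(1))\,\delta\int Kf .$$

We have $x_h\sim(d/\nu)\log T$. Moreover, $T^{H-1}=o(\delta)$ because $\beta/\nu\le1-H$. By Proposition 3.1, with probability tending to one,
$$\mathrm{wd}\le(1+o(1))\,\varsigma\sqrt{\frac{2d\,\mathcal V\log T}{\nu\bar N}}+o(\delta)=\big(\Theta^{-1/2}+o(1)\big)\,\delta\int Kf ,$$
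where the equality is the definition of $c_*$.

By (3.3) and Proposition 3.1, the actual error $\hat\ell^{\,i}-\ell(b^i)$ is $O_{\mathbb P}(\sqrt{\mathcal V/\bar N}+T^{H-1})=o_{\mathbb P}(\delta)$. So this index is flagged with probability tending to one, uniformly in $b$. ∎

**Proof of the first part of Theorem 5.4.** Argue as above with $n=3$ and $h\sim T^{-1/\nu}$. Now $h^\beta$ and $\sqrt{\mathcal V\log T/\bar N}$ are $o(T^{H-1})$. Hence the error and $\mathrm{wd}$ are $O_{\mathbb P}(T^{H-1})$, whereas $|\ell(b^i-b_0^i)|-\eta\ge(c\lambda_T-o(1))T^{H-1}$. ∎

## E. Proofs of the lower bounds

For $u\in\mathcal S_0$ put $u_{y,h}(x)=\sum_{k\in\mathbb Z^d}u((x-y+k)/h)$. Its frequencies are of order $1/h$, its Fourier coefficients have bounded sum of moduli, and $\|u_{y,h}\|_s^2\sim h^{d-2s}\|u\|_s^2$. Throughout this part,
$$h=(A\log T/T)^{1/\nu}\quad\text{for a fixed }A>0 ,$$
and distances $|x-y|$ between positions are measured on $\mathbb T^d$.

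### E.1. The information of a bump

**Lemma E.1.** *Let $b$ range over a subset of $\Sigma$ that is bounded in $C^\beta$. For every $\epsilon>0$ there is $c>0$ such that, with probability tending to one uniformly in $b$ and $y$,*
$$\int_0^Ta_t(u_{y,h})^2dt\le(1+\epsilon)\,\mathcal Iq_b(y)\|u\|_s^2\,Th^{d-2s},$$
$$\int_0^Ta_t(u_{y,h})^2\,\mathbf 1\{|X_t-y|>h^{1-\epsilon}\}\,dt\le T^{1-c}h^{d-2s}.$$

*Proof.* Let $z=u_{y,h}(X)\mathbf 1_{[0,T]}$. For $t\ge1$, Proposition 2.1 gives $\mathbb Ez_t^2\le Ch^d$. Since $\nu>d$, we have $Th^d\ge T^c$, so $\mathbb E\|z\|_{L^2}^2\le CTh^d$.

Take the filter with $\Lambda_1=h^{-(1-\epsilon_1)/H}$ and $\Lambda_2=h^{-(1+\epsilon_1)/H}$, where $\epsilon_1\le\epsilon/4$ is small. We first show that
$$\mathbb E\|\mathcal A_0z-\kappa*z\|_{L^2}^2\le T^{1-c}h^{d-2s}. \tag{E.1}$$
By Plancherel's theorem, it suffices to bound $\mathbb E\int|\lambda|^{2H-1}|\hat z|^2d\lambda$ over $|\lambda|\ge\Lambda_2$ and over $|\lambda|\le2\Lambda_1$. Note that $h^{-2s}=(h^{-1/H})^{2H-1}$.

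*High frequencies.* Choose $\kappa_0$ with $\max(H-\frac12,0)<\kappa_0<\min(H,\frac12)$. For $t,r\in[1,T]$ with $|t-r|\le h^{1/H}$, the mean value theorem, the decay of $\nabla u$ and Hölder's inequality give
$$\mathbb E|z_t-z_r|^2\preceq h^{d-2}|t-r|^{2H}.$$
On the initial unit interval the same holds without the factor $h^d$. At larger lags we use $\|z\|_{L^2}$. The jumps at $0$ and $T$ are harmless since $\kappa_0<1/2$. Therefore
$$\mathbb E\iint\frac{|z_t-z_r|^2}{|t-r|^{1+2\kappa_0}}dt\,dr\preceq Th^{d-2\kappa_0/H}.$$
The double integral is a constant multiple of $\int|\lambda|^{2\kappa_0}|\hat z|^2$. So the high frequencies contribute $\preceq Th^{d-2s}(\Lambda_2h^{1/H})^{2H-1-2\kappa_0}$, as required.

*Low frequencies.* For $H>1/2$, the bound $C\Lambda_1^{2H-1}Th^d$ suffices. Let $H\le1/2$. The part of $z$ on $[0,1]$ contributes $O(1)$, while $Th^{d-2s}\ge h^{-2\beta}$ for large $T$.

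Put $m=\beta+1/H-1$ and $\theta=h^{(1-\epsilon_2)/H}$, with $\epsilon_2$ much smaller than $\epsilon_1$. On $[1,T]$ write $z=z'+z''+z'''$, where
$$z'_t=z_t-\mathbb E[z_t\mid\mathcal F_{t-\theta}],\qquad z'''_t=\mathbb E[z_t\mid\mathcal F_{t-1}].$$

- The $z'_t$ are orthogonal at lags beyond $\theta$, so $\mathbb E|\widehat{z'}(\lambda)|^2\le C\theta Th^d$. Their contribution is at most $C\Lambda_1^{2H}\theta Th^d=CTh^{d-2s}h^{2\epsilon_1-\epsilon_2/H}$.
- The $z''_t$ are orthogonal at lags beyond one, and Lemma B.2 gives $\mathbb E(z''_t)^2\le Ch^{d+2m(1-\epsilon_2)}$. Splitting at $|\lambda|=1$ bounds their contribution by $CTh^{d+2m(1-\epsilon_2)}$. This suffices since $m>-s$.
- Lemma B.2 and (A.4) give $|z'''_t|\le Ch^{d+m-C\epsilon_2}$. Splitting at $|\lambda|=1/T$ bounds this contribution by $CT^{2-2H}h^{2d+2m-C\epsilon_2}$. This suffices since $d+2m+2s=\nu+2$.

This proves (E.1).

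*The main part.* On the effective support of $\kappa$, the path moves by at most $h^{1-3\epsilon_1}$ w.o.p. So $\kappa*z(t)$ is negligible when $|X_t-y|>h^{1-\epsilon}$. Together with (E.1), this gives the second inequality.

Let $\varrho=h^{1/6}$, and let $F_t$ be $(\kappa*z(t))^2$ with $\kappa$ truncated to $[-\varrho,\varrho]$. A dyadic decomposition of $\hat\kappa$ gives $F_t\le Ch^{-2s-C\epsilon_1}$. For small $\epsilon_1$, times within distance two of $0$ or $T$ thus contribute $o(Th^{d-2s})$. For the other times, Lemma B.1 gives, up to a negligible error,
$$\mathbb E[F_t\mid\mathcal F_{t-1}]\le(1+o(1))\int\mathbb E[\varphi_\varrho(X_t-x)\mid\mathcal F_{t-1}]\ \tilde{\mathbb E}(\mathsf Mu_{y,h}(x))^2dx .$$
The measure $\tilde{\mathbb E}(\mathsf Mu_{y,h})^2dx$ concentrates at $y$, and by (C.1) its mass is at most $\mathcal I\|u_{y,h}\|_s^2$. By Proposition 2.1 and its proof, the time integral of the right side is at most $(\mathcal Iq_b(y)\|u\|_s^2+o_{\mathbb P}(1))Th^{d-2s}$.

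The centred variables $F_t-\mathbb E[F_t\mid\mathcal F_{t-1}]$ are orthogonal at lags beyond two. Their integral has variance at most $CTh^{d-4s-C\epsilon_1}=o((Th^{d-2s})^2)$. With (E.1), the first inequality follows. ∎

### E.2. Indistinguishable alternatives

Let $e_1$ be the first unit vector and $b_*=b_0+\eta e_1\in H_0$.

**Proposition E.2.** *Let $b_0\in C^\beta$, $u\in\mathcal S_0$, $y_0\in\mathbb T^d$, and suppose that*
$$\Upsilon:=\varsigma^{-2}\,\mathcal I\,q_{b_*}(y_0)\,L^2A\,\|u\|_s^2<2d/\nu .$$
*Then there are points $y_1,\dots,y_J$, tending uniformly to $y_0$, such that the drifts $b_j=b_*+Lh^\beta u_{y_j,h}\,e_1$ lie in $\Sigma$ for large $T$ and $J^{-1}\sum_j\mathbb P_{b_j}-\mathbb P_{b_*}\to0$ in total variation.*

*Proof.* Choose points at mutual distance at least $3h^{1-\epsilon}$ in the ball of radius $1/\log T$ around $y_0$, with $\log J\sim(1-\epsilon)(d/\nu)\log T$. The perturbations are bounded in $C^\beta$ and tend to zero in $C^\gamma$. So $b_j\in\Sigma$, and $q_{b_j}(y_j)\to q_{b_*}(y_0)$ uniformly in $j$.

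Revealing $\mathcal F_0$ can only increase the total variation distance. The likelihood ratios then are
$$Z_j=\exp\big(\mathcal M_j-\tfrac12\langle\mathcal M_j\rangle\big),\qquad \mathcal M_j=\varsigma^{-1}Lh^\beta\int_0^Ta_t(u_{y_j,h})\,dW^1_t .$$
We use a truncated second moment argument. Let $\Omega_j$ be the event that both inequalities of Lemma E.1 hold for $(b_j,y_j)$ and that $Z_j\le J^{1-\epsilon}$.

Under $\mathbb P_{b_j}$, the variable $\log Z_j$ equals $\langle\mathcal M_j\rangle/2$ plus a martingale with the same bracket. By Lemma E.1, $\langle\mathcal M_j\rangle\le(1+2\epsilon)\Upsilon\log T$ with probability tending to one. For small $\epsilon$, the assumption on $\Upsilon$ therefore gives $\mathbb P_{b_j}(\Omega_j)\to1$, uniformly in $j$.

Let $j\ne l$. At any time, $X_t$ is farther than $h^{1-\epsilon}$ from one of $y_j$ and $y_l$. On $\Omega_j\cap\Omega_l$, Cauchy–Schwarz thus gives $|\langle\mathcal M_j,\mathcal M_l\rangle|\le CT^{-c/2}\log T$. The product $Z_jZ_l$ is the stochastic exponential of $\mathcal M_j+\mathcal M_l$ times $e^{\langle\mathcal M_j,\mathcal M_l\rangle}$. Hence
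$$\mathbb E_{b_*}[Z_jZ_l\mathbf 1_{\Omega_j\cap\Omega_l}]\le1+o(1).$$
So $\tilde Z=J^{-1}\sum_jZ_j\mathbf 1_{\Omega_j}$ satisfies $\mathbb E_{b_*}\tilde Z\to1$ and $\mathbb E_{b_*}\tilde Z^2\le1+o(1)+J^{-\epsilon}$. It follows that $\tilde Z\to1$, and then $J^{-1}\sum_jZ_j\to1$, in $L^1(\mathbb P_{b_*})$. ∎

**Proof of Theorem 5.2.** Choose $u\in\mathcal S_0$ with $u\ge f$ and $\|u\|_s$ close to $D_\beta$. Choose $A$ with $\Upsilon$ just below $2d/\nu$. The periodic copies of $u$ are negligible near $y_j$, so $\mathrm{ex}_{b_j}(y_j)\ge(1-o(1))Lh^\beta$. Hence
$$\Delta(b_j)\ge(1-o(1))\,L\big(Aq_{b_*}(y_0)\big)^{\beta/\nu}\delta_T\ge(1-\epsilon)c_*\delta_T .$$
By Proposition E.2, $\min_j\mathbb E_{b_j}\tilde\phi_T\le\mathbb E_{b_*}\tilde\phi_T+o(1)\le\alpha+o(1)$. ∎

**Proof of the second part of Theorem 5.4.** Take $b=b_*+\lambda_TT^{H-1}e_1$. Since $\max q_b\ge1$, we have $\Delta(b)\ge\lambda_TT^{H-1}$. The relative entropy with respect to $\mathbb P_{b_*}$ is at most $C\lambda_T^2T^{2H-2}\int_0^Ta_t(1)^2dt=C'\lambda_T^2$, which tends to zero. ∎

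### E.3. The extremal problem

**Proof of Lemma 5.1.** Let $D^*$ denote the supremum. It is positive, since $K$ may be supported near the origin. If $u\in\mathcal S_0$ and $u(0)=2$, a sufficiently wide dilation of $u$ dominates $f$. So $D_\beta<\infty$. The inequality $\int Kf\le\int Ku\le\|K\|_{-s}\|u\|_s$ for $u\ge f$ gives $D^*\le D_\beta$.

Conversely, let $0<D'<D_\beta$ and $\mathcal B=\{u\in\mathcal S_0:\|u\|_s\le D'\}$. For $u\in\mathcal B$, let $\mathcal P_u$ be the set of probability measures $P$ with $\int(f-u)dP\ge0$. This set is weakly compact, because $f-u$ is continuous and tends to $-\infty$.

Suppose that $\mathcal P_{u_1}\cap\dots\cap\mathcal P_{u_k}=\emptyset$. The vectors $(\int(f-u_j)dP)_{j\le k}$, with $P$ of finite $\beta$-th moment, form a convex set that misses the nonnegative orthant. A separating hyperplane yields a convex combination $\bar u\in\mathcal B$ with $\int(f-\bar u)dP\le0$ for all such $P$. Then $\bar u\ge f$, contradicting $D'<D_\beta$.

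By compactness, some $P$ lies in every $\mathcal P_u$. It has a finite $\beta$-th moment and satisfies
$$\int f\,dP\ge\sup_{u\in\mathcal B}\int u\,dP=D'\|P\|_{-s}>0 .$$
Mollifying $P$ does not increase $\|P\|_{-s}$ and changes $\int f\,dP$ arbitrarily little. Smooth cutoffs of the mollified density converge in $L^1$ and in every Sobolev space of integer order. Since $2s<d$, they converge in $\|\cdot\|_{-s}$ as well. After normalization we obtain $D^*\ge D'$. ∎

**Proof of Corollary 5.5.** The upper bounds follow from Section 5.1, Theorem 5.3 and Theorem 5.4, since $q_b$ is bounded below.

If $u\in\mathcal S_0$ has Hölder constant less than one, then $Lh^\beta u_{y,h}\in\mathcal H(\beta,L)$ for small $h$. For (a), apply Proposition E.2 to such a $u$ with $u(0)>0$ and to a small $A$. The constant shifts used for Theorem 5.4 lie in every Hölder class.

For (b), it suffices to find such a $u$ with $u(0)=1$ and $\|u\|_s$ arbitrarily close to, or below, $D_\beta$. We first construct $u^*\ge f$ with $[u^*]_\beta\le1$ and $\|u^*\|_s\le D_\beta$ that vanishes at infinity. For $s=0$, take $u^*=f_+$.

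For $0<s<1/2$, let $u^*$ be the unique minimizer of $\|\cdot\|_s$ over $\{u\in\dot H^s:u\ge f\}$, where $\dot H^s\subset L^{2d/(d-2s)}$. The Hölder bound follows from a standard comparison with translates. Fix $x'$ and put
$$u_1=\min\big(u^*,\ u^*(\cdot+x')+|x'|^\beta\big),\qquad u_2=\max\big(u^*-|x'|^\beta,\ u^*(\cdot+x')\big).$$
Both lie in $\dot H^s$. Since $\beta\le1$, we have $u_1\ge f$, and clearly $u_2(\cdot-x')\ge f$. The Gagliardo formula for the norm gives $\|u_1\|_s^2+\|u_2\|_s^2\le2\|u^*\|_s^2$. By uniqueness $u_1=u^*$, that is, $[u^*]_\beta\le1$. Being Hölder continuous and in $L^{2d/(d-2s)}$, $u^*$ vanishes at infinity.

Now pass to the compactly supported function $(u^*-\epsilon)_+$ and mollify it. Neither step increases $\|\cdot\|_s$ or $[\cdot]_\beta$. Cutting off very low and very high frequencies changes the result arbitrarily little in $\|\cdot\|_s$ and in $C^1_b$. A rescaling of argument and value by factors close to one gives the required $u$. ∎
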